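\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\theoremstyle{remark}
\newtheorem{nota}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Kt}{K^{\mathrm{top}}}
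\newcommand{\Ki}{K^{\mathrm{inf}}}
\newcommand{\Fp}{F^p_{\mathrm{red}}}
\newcommand{\gd}{\mathsf{d}}
\newcommand{\gr}{\mathsf{r}}
\newcommand{\hot}{\hat{\otimes}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Algebraic $K$-theory of $L^p$ operator algebras]{Algebraic $K$-theory of $L^p$ operator algebras of graphs and groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every countable graph $Q$ and every $1\le p<\infty$, the comparison map from the algebraic to the topological $K$-theory of the $L^p$-operator algebra $\cO^p(Q)$ is an isomorphism in all degrees if and only if $\cO^p(Q)$ has no nonzero bounded trace. This is so whenever the Leavitt path algebra of $Q$ is purely infinite simple. In particular the two $K$-theories of Phillips' $L^p$-Cuntz algebras agree, which answers the question that led to their introduction. For the reduced $L^p$-operator algebra of a second countable \'etale groupoid with compact unit space, the two theories agree if and only if there is no invariant probability measure. Both results are deduced from a theorem on arbitrary properly infinite Banach algebras: their homotopy $K$-theory is topological $K$-theory, and the only obstruction to the comparison map being an isomorphism is cyclic homology, which vanishes under a uniform boundedness hypothesis. This extends to Banach algebras the $C^*$-algebraic theorems of Suslin--Wodzicki and Corti\~nas--Phillips.
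\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a countable oriented graph $Q=(Q^0,Q^1,r,s)$ and a number $1\le p<\infty$. In \cite{CR}, Corti\~nas and Rodr\'\i guez completed the Leavitt path $\C$-algebra $L_Q$ to a Banach algebra $\cO^p(Q)$, which is universal for spatial representations of $L_Q$ on $L^p$-spaces. The graph with one vertex and $d$ loops gives the $L^p$-Cuntz algebra $\cO^p_d$ of Phillips \cite{Ph1}. Every Banach algebra $A$ has algebraic $K$-groups, which depend only on its underlying ring, and topological $K$-groups, which are $2$-periodic. They are related by the \emph{comparison maps}
\[
c_n:K_n(A)\to \Kt_n(A)\qquad (n\in\Z).
\]
We determine when these are isomorphisms for $A=\cO^p(Q)$. A \emph{graph trace} \cite{Tom} is a function $g:Q^0\to[0,\infty)$ such that $g(v)\ge\sum_{s(e)=v}g(r(e))$ for all $v$, with equality if $v$ is neither a sink nor an infinite emitter. We call $g$ \emph{finite} if $\sum_vg(v)<\infty$. Our main result is this.

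\begin{thm}\label{thm:graph}(Comparison theorem for graphs)
For a countable graph $Q$ and $1\le p<\infty$, the four conditions below are equivalent.
\begin{itemize}
\item[i)] $c_n:K_n(\cO^p(Q))\to\Kt_n(\cO^p(Q))$ is an isomorphism for every $n\in\Z$.
\item[ii)] $c_1$ is injective.
\item[iii)] $\cO^p(Q)$ has no nonzero bounded trace.
\item[iv)] $Q$ has no nonzero finite graph trace.
\end{itemize}
They imply that $\cO^p(Q)$ is $K$-regular, and they hold if $L_Q$ is purely infinite simple.
\end{thm}

Together with Phillips' computation of topological $K$-theory \cite{Ph2}, this gives, for $2\le d<\infty$ and $n\in\Z$,
\[
K_n(\cO^p_d)=\begin{cases}\Z/(d-1)\Z& n\text{ even,}\\ 0& n\text{ odd.}\end{cases}
\]
For example, all algebraic $K$-groups of $\cO^p_2$ vanish, so the discrete group $\GL(\cO^p_2)$ is acyclic. Corti\~nas and Phillips proved in \cite{CP} that the comparison maps of a properly infinite $C^*$-algebra are isomorphisms. As Gardella recounts in \cite{Gar}, it was the search for further Banach algebras to which their methods might apply that led Phillips to define $\cO^p_d$; that survey records as open the question of whether the two $K$-theories of $\cO^p_d$ agree. Theorem \ref{thm:graph} answers it for every $p$.

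We derive Theorem \ref{thm:graph} from a result in which $L^p$-spaces play no role. Call a Banach algebra $A$ \emph{properly infinite} if it is a closed subalgebra of a unital Banach algebra $B$ that contains elements $s_0,s_1,t_0,t_1$ with
\begin{equation}\label{eq:cohn}
t_is_j=\delta_{i,j},\qquad s_iA\subset A,\qquad At_i\subset A\qquad (i,j\in\{0,1\}).
\end{equation}
For unital $A$ this is the usual notion. Call $A$ \emph{uniformly properly infinite} if these data can be chosen so that the endomorphism
\begin{equation}\label{eq:lambda}
\lambda:A\to A,\qquad \lambda(a)=s_0at_0+s_1at_1
\end{equation}
satisfies $\sup_k\|\lambda^k\|<\infty$. We write $KH$ for Weibel's homotopy $K$-theory and $HC$ for algebraic cyclic homology over $\Q$.

\begin{thm}\label{thm:banach}(Comparison theorem for Banach algebras)
Let $A$ be a properly infinite Banach algebra.
\begin{itemize}
\item[i)] $KH_n(A)\cong\Kt_n(A)$ for all $n\in\Z$, and there is a long exact sequence
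\[
\cdots\to\Kt_{n+1}(A)\to HC_{n-1}(A)\to K_n(A)\overset{c_n}{\to}\Kt_n(A)\to HC_{n-2}(A)\to\cdots
\]
Thus $c_n$ is bijective for $n\le 0$, and is bijective for all $n$ if and only if $HC_*(A)=0$.
\item[ii)] If $A$ is uniformly properly infinite and has a bounded left or right approximate identity, then $HC_*(A)=0$, every $c_n$ is bijective, and $A$ is $K$-regular.
\end{itemize}
\end{thm}

Uniformity cannot be omitted from part ii); see Remark \ref{rem:dlr}. For stable $C^*$-algebras, the bijectivity of the $c_n$ is Karoubi's conjecture, proved by Suslin and Wodzicki \cite{SW}. For projective tensor products with operator ideals in Hilbert space, or with properly infinite $C^*$-algebras, statements like Theorem \ref{thm:banach} are due to Wodzicki \cite{Wod2}, Corti\~nas and Thom \cite{CT}, and Corti\~nas and Phillips \cite{CP}; these authors also treat locally convex algebras. All those results involve Hilbert space operators. In particular, \cite{CP} reduces the case of a properly infinite $C^*$-algebra $\cO$ to the stable one by means of a homomorphism $\cO\otimes\cK(\ell^2)\to M_2\cO$, and the relations \eqref{eq:cohn} provide no such map in a Banach algebra. What they do provide is an infinite orthogonal family whose norms grow polynomially. We show that this is enough to run the subdivision argument for homotopy invariance found in the book of Cuntz, Meyer and Rosenberg \cite[Chapter 3]{CMR}, which proves a version of a theorem of Higson \cite{Hig}. The idea of using nilinvariance to change the rate of decay is taken from \cite{CT} and from Abadie and Corti\~nas \cite{AC}, and the passage from $KH$ to $K$ through infinitesimal $K$-theory is that of \cite{CT}.

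Theorem \ref{thm:banach} also settles the comparison problem for the reduced $L^p$-operator algebras $\Fp(G)$ of \'etale groupoids (see \cite{CGT}, \cite{GL}) in the unital case. These include the reduced $L^p$-crossed products by actions of countable groups on compact metrizable spaces.

\begin{thm}\label{thm:grpd}(Comparison theorem for groupoids)
Let $G$ be a second countable, locally compact, Hausdorff, \'etale groupoid with compact unit space $X$, and let $1\le p<\infty$. The four conditions below are equivalent, and imply that $\Fp(G)$ is $K$-regular.
\begin{itemize}
\item[i)] $c_n:K_n(\Fp(G))\to\Kt_n(\Fp(G))$ is an isomorphism for every $n\in\Z$.
\item[ii)] $c_1$ is injective.
\item[iii)] $\Fp(G)$ has no nonzero bounded trace.
\item[iv)] There is no $G$-invariant Borel probability measure on $X$.
\end{itemize}
\end{thm}

The article is arranged as follows. Section \ref{sec:prelim} states the published results on $K$-theory and cyclic homology that we use. In Section \ref{sec:pi} we construct orthogonal families of polynomial growth (Lemma \ref{lem:growth}) and show that summing along such a family is, on homology, independent of the family (Lemma \ref{lem:sum}). Invariance under Lipschitz homotopies is proved in Section \ref{sec:htpy} (Theorem \ref{thm:htpy}). Section \ref{sec:kh} contains the proof of part i) of Theorem \ref{thm:banach}. It proceeds by induction from degree zero, upwards with a path extension and downwards with a weighted Toeplitz extension. Part ii) is proved in Section \ref{sec:vanish}, by showing that Hochschild homology vanishes (Theorem \ref{thm:vanish}). In Section \ref{sec:trace} we recall why a trace obstructs the injectivity of $c_1$. The last two sections supply the converse: they turn the absence of an invariant measure into elements satisfying \eqref{eq:cohn} with $\|\lambda\|\le 1$. For groupoids this is done in a matrix algebra (Proposition \ref{prop:grpd}), and for graphs by one-sided multipliers (Proposition \ref{prop:graph}). Theorems \ref{thm:grpd} and \ref{thm:graph} are proved at the end of Sections \ref{sec:grpd} and \ref{sec:graph}.

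\begin{nota}
We put $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Algebras need not be unital. Banach algebras are complex, $\cL(E)$ is the algebra of bounded operators on a Banach space $E$, and $\hot$ is the projective tensor product. Algebraic tensor products, Hochschild homology and cyclic homology are taken over $\Q$. A \emph{trace} is a linear functional that vanishes on commutators.
\end{nota}

\section{Homology theories and the comparison map}\label{sec:prelim}

A \emph{homology theory} is a functor $E$ from $\Q$-algebras to spectra; we write $E_n$ for its homotopy groups. It is \emph{excisive} if it sends extensions to homotopy fibrations, and \emph{nilinvariant} if it vanishes on nilpotent algebras. Let $\iota_1,\iota_2:A\to M_2A$ be the two corner inclusions; $E$ is \emph{$M_2$-stable} if $E(\iota_1)$ is always an equivalence. An algebra $A$ is \emph{$E$-regular} if $E(A)\to E(A[z_1,\dots,z_m])$ is an equivalence for all $m$.

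Let $K$ be nonconnective algebraic $K$-theory, extended to nonunital algebras by means of the unitization $A^+=A\oplus\Q$. Let $\Ki$ be infinitesimal $K$-theory, the fiber of the Chern character from $K$ to negative cyclic homology. For an algebra $R$ and an ideal $J\triangleleft R$, write
\[
C(R)=(R^{\otimes(*+1)},b),\qquad C(R:J)=\ker(C(R)\to C(R/J)),
\]
where $b$ is the Hochschild boundary. Recall that $J$ is \emph{$H$-unital} if its bar complex is acyclic. In that case the Hochschild homology $HH_*(J)$ is the homology of $C(J)$. We shall use the following known results.

\begin{thm}\label{thm:known}
\leavevmode
\begin{itemize}
\item[i)] (\cite{Wei}; \cite{Goo}, \cite{Cor1}, \cite[Theorem 3.7]{CP}) $KH$ and $\Ki$ are excisive, nilinvariant and $M_2$-stable. Every algebra is $KH$-regular.
\item[ii)] (\cite[Proposition 3.1.4]{CT}) If $A$ is $\Ki$-regular, there is a long exact sequence
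\[
KH_{n+1}(A)\to HC_{n-1}(A)\to K_n(A)\to KH_n(A)\to HC_{n-2}(A)\qquad(n\in\Z).
\]
\item[iii)] (\cite[Theorem 3.1 and \S9]{Wod1}) Let $J$ be $H$-unital. If $J\triangleleft R$, then $C(J)\to C(R:J)$ is a quasi-isomorphism, and $HH$ and $HC$ satisfy excision for $J\triangleleft R$. The tensor product of $J$ with a unital algebra is $H$-unital, and $HH_*(\iota_1):HH_*(J)\to HH_*(M_2J)$ is bijective.
\item[iv)] (\cite[Theorems B and C]{SW}) Assume that for all $a_1,\dots,a_m\in J$ there are $b_1,\dots,b_m,c,d\in J$ such that $a_i=b_icd$ for all $i$, and such that $xcd=0$ implies $xc=0$ for $x\in J$. Then $J$ is $H$-unital.
\end{itemize}
\end{thm}

The hypothesis of part iv) is called the \emph{triple factorization property}.

By a \emph{stable functor} we shall mean one of the following: $E_n$, for an excisive and $M_2$-stable homology theory $E$; $HH_n$, on $H$-unital algebras; or $\Kt_n$, on Banach algebras and bounded homomorphisms. A stable functor $F$ sends $\iota_1$ and $\iota_2$ to the same isomorphism (see \cite[\S2.2]{Cor2}), and it preserves finite products. Two homomorphisms $f,g:D\to A$ are \emph{orthogonal} if $f(D)g(D)=g(D)f(D)=0$. In that case $f+g$ is a homomorphism which factors through $D\times D$, and so
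\begin{equation}\label{eq:add}
F(f+g)=F(f)+F(g).
\end{equation}

The comparison maps are induced by a natural map of spectra $c:K(A)\to\Kt(A)$, and $c_0$ is an isomorphism (see \cite{Ros}). Polynomial functions on the standard simplices are continuous, and $\Kt$ is homotopy invariant. Hence $c$ factors through the natural map
\[
c^h:KH(A)=|K(A[\Delta^\bullet])|\to|K(C(\Delta^\bullet,A))|\to|\Kt(C(\Delta^\bullet,A))|\simeq\Kt(A).
\]
In particular the maps $c^h_n:KH_n\to\Kt_n$ commute with the boundary maps of any extension of Banach algebras.

\section{Properly infinite Banach algebras}\label{sec:pi}

Throughout this section $A$ is a closed subalgebra of a unital Banach algebra $B$.

\begin{defi}
An \emph{orthogonal family} for $A$ is a family $(u_k,v_k)_{k\in S}$ of pairs of elements of $B$, indexed by a countable set, such that $u_kA\subset A$, $Av_k\subset A$ and $v_ku_l=\delta_{k,l}$ for all $k,l\in S$.
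\end{defi}

\begin{lem}\label{lem:growth}
If $B$ contains elements satisfying \eqref{eq:cohn}, then there are an orthogonal family $(u_k,v_k)_{k\in\N}$ and constants $M\ge1$, $N\in\N$ such that $\|u_k\|,\|v_k\|\le Mk^N$ for all $k$.
\end{lem}
\begin{proof}
Put $(x_0,x_1,x_2)=(s_0s_0,s_0s_1,s_1)$ and $(y_0,y_1,y_2)=(t_0t_0,t_1t_0,t_1)$; then $y_ix_j=\delta_{i,j}$. Let $M\ge 1$ bound the norms of these six elements. Define
\[
u_1=x_2,\quad v_1=y_2,\qquad u_{2k+i}=x_iu_k,\quad v_{2k+i}=v_ky_i\qquad(k\in\N,\ i\in\{0,1\}).
\]
By induction, $v_ku_l=\delta_{k,l}$ and $\|u_k\|,\|v_k\|\le M^{1+\log_2k}=Mk^{\log_2M}$.
\end{proof}

\begin{lem}\label{lem:sum}
Let $(u^1_k,v^1_k)_{k\in S}$ and $(u^2_k,v^2_k)_{k\in S}$ be orthogonal families for $A$. Let $D\subset A^S$ be a subalgebra such that $\sum_k\|u^\mu_k\|\,\|a_k\|\,\|v^\nu_k\|<\infty$ for all $a\in D$ and $\mu,\nu\in\{1,2\}$. Then
\[
\Sigma^\nu:D\to A,\qquad \Sigma^\nu(a)=\sum_ku^\nu_ka_kv^\nu_k\qquad(\nu=1,2)
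\]
are homomorphisms, and $F(\Sigma^1)=F(\Sigma^2)$ for every stable functor $F$ defined on $D$ and $A$. (If $F=\Kt_n$ we assume that $S$ is a point and $D=A$.)

In particular, if $u,v\in B$ satisfy $vu=1$, $uA\subset A$ and $Av\subset A$, then $F$ sends the endomorphism $a\mapsto uav$ of $A$ to the identity.
\end{lem}
\begin{proof}
The formula $\Phi(a)_{\mu,\nu}=\sum_ku_k^\mu(a_{\mu,\nu})_kv_k^\nu$ defines a homomorphism $\Phi:M_2D\to M_2A$, and $\Phi\iota_\nu=\iota_\nu\Sigma^\nu$. The first assertion follows because $F(\iota_1)=F(\iota_2)$ is an isomorphism, both for $D$ and for $A$. For the second, compare the one-element families $(u,v)$ and $(1,1)$.
\end{proof}

\begin{exa}\label{exa:pi}
Suppose that $E$ is a Banach space isometric to $E\oplus_pE$, such as $\ell^p$. Let $s_i$ and $t_i$ be the inclusions of, and the projections onto, the two summands. Then $\|\lambda\|\le1$ on $\cL(E)$. Hence the algebra $\cK(E)$ of compact operators and the Calkin algebra $\cL(E)/\cK(E)$ are uniformly properly infinite. So is any $C^*$-algebra whose multiplier algebra contains two isometries with orthogonal ranges.

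In these examples $A$ is an ideal of $B$. In that case, for any Banach algebra $L$, the product $L\hot A$ is a closed ideal of the semidirect product $B\oplus(L\hot A)$, and its endomorphism \eqref{eq:lambda} is $1\hot\lambda$. Thus Theorem \ref{thm:banach} ii) shows, for instance, that
\[
K_*(L\hot\cK(\ell^p))\cong\Kt_*(L\hot\cK(\ell^p))\qquad(1\le p<\infty)
\]
whenever $L$ has a bounded left approximate identity. For $p=2$ this is Karoubi's conjecture for Banach algebras, proved in \cite{Wod2} and \cite{CT}.
\end{exa}

\section{A homotopy invariance theorem}\label{sec:htpy}

Write $\Lip(A)$ for the algebra of Lipschitz functions $[0,1]\to A$. This section is devoted to the next theorem, whose proof adapts that of \cite[Chapter 3]{CMR}; compare also \cite[Theorem 7.4.1]{AC}.

\begin{thm}\label{thm:htpy}
Let $E$ be an excisive, nilinvariant and $M_2$-stable homology theory, and let $A$ be a properly infinite Banach algebra. Then $\ev_0,\ev_1:\Lip(A)\to A$ induce the same map on $E_*$.
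\end{thm}

We first recall Cuntz's calculus of quasi-homomorphisms. Fix $n$ and put $F=E_n$. Let $J\triangleleft R$ and let $f,g:P\to R$ be homomorphisms that are congruent modulo $J$. The algebra
\[
R_2=\{(a,b)\in R^2:a-b\in J\}
\]
is an extension of $R$ by $J\times 0$, split by the diagonal. Hence $F(J)$ is the kernel of the map $F(R_2)\to F(R)$ induced by the second projection. The difference of the maps induced by $(f,g):P\to R_2$ and $(g,g):P\to R_2$ takes values in this kernel. We denote it by
\[
[f,g]:F(P)\to F(J).
\]
It is natural in $P$ and in the pair $(R,J)$.

\begin{lem}\label{lem:quasi}
\leavevmode
\begin{itemize}
\item[i)] If $f$ and $g$ take values in $J$, then $[f,g]=F(f)-F(g)$.
\item[ii)] If $f',g'$ are also congruent modulo $J$, and each of $f,g$ is orthogonal to each of $f',g'$, then $[f+f',g+g']=[f,g]+[f',g']$.
\item[iii)] If $f,g,h$ are congruent modulo $J$, then $[f,g]+[g,h]=[f,h]$.
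\end{itemize}
\end{lem}
\begin{proof}
Parts i) and ii) follow from \eqref{eq:add}; for i), write $(f,g)=(f,0)+(0,g)$ and $(g,g)=(g,0)+(0,g)$. For iii), we may assume by naturality that $P\subset R^3$ is the algebra of triples of congruent elements and that $f,g,h$ are the projections. Then $F(P)$ is generated by the images of $F(R)$, embedded diagonally, and of the copies of $F(J)$ in the first two coordinates. All three terms vanish on the former, and the identity holds on the latter by i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:htpy}]
Choose $(u_k,v_k)$ and $N$ as in Lemma \ref{lem:growth}. Let $R=\ell^\infty(\N,A)$, and consider its ideals
\[
J_m=\{a\in R:\sup_kk^m\|a_k\|<\infty\}\qquad(m\in\N).
\]
Fix $m=2N+2$. Then $\Sigma(a)=\sum_ku_ka_kv_k$ defines a homomorphism $\Sigma:J_m\to A$. As $J_1^m\subset J_m$, the quotient $J_1/J_m$ is nilpotent, so $F(J_m)\to F(J_1)$ is an isomorphism. Let
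\[
\sigma:F(J_1)\to F(A)
\]
be its inverse followed by $F(\Sigma)$.

Let $j:A\to J_m$ be the inclusion in the first coordinate. For $i\in\{0,1\}$ define $\kappa_i:R\to R$ by $\kappa_i(a)_{2k+i}=a_k$ for $k\in\N$, all other coordinates being zero. The homomorphisms $\kappa_i$ preserve $J_1$ and $J_m$. We have $\Sigma j(a)=u_1av_1$, and $\Sigma\kappa_i$ is summation along the orthogonal family $(u_{2k+i},v_{2k+i})_{k\in\N}$. Hence Lemma \ref{lem:sum} gives
\begin{equation}\label{eq:sigma}
\sigma F(j)=\id,\qquad \sigma F(\kappa_0)=\sigma F(\kappa_1)=\sigma.
\end{equation}

Put $I_1=[0,1]$, and let $I_{2k}$ and $I_{2k+1}$ be the left and right halves of $I_k$. The length of $I_k$ is at most $2/k$. Let $\alpha,\mu,\beta:\Lip(A)\to R$ be the homomorphisms whose $k$-th coordinates are the evaluations at the left endpoint, the midpoint and the right endpoint of $I_k$. They are congruent modulo $J_1$. By construction we have decompositions into orthogonal summands
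\[
\alpha=j\ev_0+\kappa_0\alpha+\kappa_1\mu,\qquad \beta=j\ev_1+\kappa_0\mu+\kappa_1\beta.
\]
Using Lemma \ref{lem:quasi} and \eqref{eq:sigma}, we obtain
\begin{align*}
\sigma[\alpha,\beta]&=F(\ev_0)-F(\ev_1)+\sigma[\alpha,\mu]+\sigma[\mu,\beta]\\
&=F(\ev_0)-F(\ev_1)+\sigma[\alpha,\beta].
\end{align*}
Therefore $F(\ev_0)=F(\ev_1)$.
\end{proof}

\begin{coro}\label{coro:kinf}
Every properly infinite Banach algebra $A$ is $\Ki$-regular.
\end{coro}
\begin{proof}
Write $z=(z_1,\dots,z_m)$. By Theorem \ref{thm:known} i), the homology theory $D\mapsto\Ki(D[z])$ satisfies the hypotheses of Theorem \ref{thm:htpy}. Let $h:A[z]\to\Lip(A)[z]$ be the homomorphism sending a monomial $az^\nu$ of total degree $k$ to $fz^\nu$, where $f(x)=x^ka$. Then $\ev_1h$ is the identity, and $\ev_0h$ is the composite $A[z]\to A\to A[z]$ that sets $z=0$. So this composite induces the identity on $\Ki_*$.
\end{proof}

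\section{\texorpdfstring{$KH$ vs.\ $\Kt$}{KH vs. Ktop}}\label{sec:kh}

\begin{thm}\label{thm:kh}
If $A$ is a properly infinite Banach algebra, then $c^h_n:KH_n(A)\to\Kt_n(A)$ is an isomorphism for all $n\in\Z$.
\end{thm}

To reach the negative degrees we need a weighted version of the Toeplitz extension.

\begin{lem}\label{lem:toeplitz}
Let $A$ be a properly infinite Banach algebra. There are an extension of properly infinite Banach algebras
\begin{equation}\label{eq:toeplitz}
0\to\cK A\to\cT A\overset{\pi}{\to}\cW A\to0
\end{equation}
and bounded homomorphisms $\eta:A\to\cK A$ and $\phi:\cK A\to A$ with the following property. For $F=KH_n$ and for $F=\Kt_n$, we have $F(\phi\eta)=\id$, and the composite of $F(\eta)$ with $F(\cK A)\to F(\cT A)$ is zero.
\end{lem}
\begin{proof}
The monoid $\langle S,T\mid TS=1\rangle$ consists of the words $S^iT^j$, $i,j\in\N_0$, and $S^iT^j\mapsto 2^{i+j}$ is a submultiplicative weight on it. Let $\cT A$ be the Banach algebra of series
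\[
x=\sum_{i,j}x_{i,j}S^iT^j,\qquad x_{i,j}\in A,\qquad \|x\|=\sum_{i,j}2^{i+j}\|x_{i,j}\|<\infty,
\]
where $S$ and $T$ commute with the coefficients. Let $\cW A$ be the Banach algebra of series $\sum_{n\in\Z}a_nz^n$ with $\sum_n2^{|n|}\|a_n\|<\infty$. Setting $S=z$ and $T=z^{-1}$ gives a bounded surjection $\pi$; let $\cK A$ be its kernel. If $B$, $s_i$ and $t_i$ are as in \eqref{eq:cohn}, the same elements, regarded in $\cT B$ or in $\cW B$, show that all three algebras are properly infinite.

The elements $e_{k,l}=S^k(1-ST)T^l$, $k,l\in\N_0$, are matrix units. For $x\in\cK A$ put
\[
m_{k,l}=\sum_{r=0}^{\min\{k,l\}}x_{k-r,l-r}=-\sum_{r\ge1}x_{k+r,l+r};
\]
the second equality holds because $\pi(x)=0$. By the second expression,
\[
\sum_{k,l}2^{k+l}\|m_{k,l}\|\le\sum_{r\ge1}4^{-r}\|x\|\le\|x\|,
\]
and by the first, $x=\sum_{k,l}m_{k,l}e_{k,l}$. Hence, for $(u_k,v_k)$ as in Lemma \ref{lem:growth}, the formula
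\[
\phi(x)=\sum_{k,l}u_{k+1}m_{k,l}v_{l+1}
\]
defines a bounded homomorphism. Put $\eta(a)=ae_{0,0}$. Then $\phi\eta(a)=u_1av_1$, so $F(\phi\eta)=\id$ by Lemma \ref{lem:sum}. The inclusion $j:A\to\cT A$ is the sum of the orthogonal homomorphisms $\eta$ and $a\mapsto Sj(a)T$. The latter induces $F(j)$, by Lemma \ref{lem:sum} applied to $\cT A\subset\cT B$. The last assertion now follows from \eqref{eq:add}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kh}]
Let $(\ast)_n$ be the statement that $c_n^h$ is bijective for all properly infinite Banach algebras.

\emph{Degree zero.} Cyclic homology vanishes in negative degrees. So $K_0(A)\to KH_0(A)$ is bijective, by Corollary \ref{coro:kinf} and Theorem \ref{thm:known} ii). Since $c_0$ is bijective, $(\ast)_0$ holds.

\emph{$(\ast)_{n-1}$ implies $(\ast)_n$.} Let $PA$ be the Banach algebra of continuously differentiable functions $f:[0,1]\to A$ with $f(0)=0$, normed by $\|f\|_\infty+\|f'\|_\infty$. Consider the extension
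\[
0\to\Omega A\to PA\overset{\ev_1}{\to}A\to0.
\]
Both $PA$ and $\Omega A$ are properly infinite, as one sees by regarding $s_i$ and $t_i$ as constant functions in $C^1([0,1],B)$. The homomorphisms $f\mapsto f(x\,\cdot)$, $x\in[0,1]$, form a continuous contraction of $PA$. Hence $\Kt_*(PA)=0$, and $KH_{n-1}(PA)=0$ by $(\ast)_{n-1}$. Moreover $KH_n(\ev_1)=0$, by Theorem \ref{thm:htpy}. So the two boundary maps
\[
KH_n(A)\to KH_{n-1}(\Omega A),\qquad \Kt_n(A)\to\Kt_{n-1}(\Omega A)
\]
are bijective. Now apply $(\ast)_{n-1}$ to $\Omega A$.

\emph{$(\ast)_n$ implies $(\ast)_{n-1}$.} Let $\partial$ denote the boundary maps of \eqref{eq:toeplitz}. By Lemma \ref{lem:toeplitz}, in either theory the image of $\eta_*$ is contained in that of $\partial$.

Let $x\in\Kt_{n-1}(A)$. By $(\ast)_n$ we can write $\eta_*x=\partial c^h(y)$ with $y\in KH_n(\cW A)$. Then $x=\phi_*\eta_*x=c^h(\phi_*\partial y)$. This proves surjectivity.

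Let $x\in KH_{n-1}(A)$ satisfy $c^h(x)=0$, and write $\eta_*x=\partial y$. Then $\partial c^h(y)=0$, so $c^h(y)$ lifts to $\Kt_n(\cT A)$. By $(\ast)_n$ for $\cT A$ and $\cW A$, the element $y$ lifts to $KH_n(\cT A)$. Hence $x=\phi_*\partial y=0$. This proves injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:banach} i)]
Combine Theorem \ref{thm:kh} with Corollary \ref{coro:kinf} and Theorem \ref{thm:known} ii).
\end{proof}

\section{A vanishing theorem}\label{sec:vanish}

\begin{thm}\label{thm:vanish}
Let $A$ be a uniformly properly infinite Banach algebra with a bounded left or right approximate identity. Then $HH_*(A)=0$.
\end{thm}

For algebras stabilized by the compact operators in Hilbert space, such vanishing results are due to Wodzicki; see \cite{Wod2} and \cite[\S8]{CT}. Here we use exponentially decaying sequences, which can be summed along a family of polynomial growth. Put
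\[
R=\ell^\infty(\N_0,A),\qquad J=\{a\in R:\sup_k\theta^{-k}\|a_k\|<\infty\text{ for some }0<\theta<1\}.
\]

\begin{lem}\label{lem:hunital}
If $A$ has a bounded right approximate identity, then $A$ and $J$ are $H$-unital.
\end{lem}
\begin{proof}
Let $D$ be a Banach algebra with a bounded right approximate identity. The Cohen--Hewitt factorization theorem says that each element $x$ of an essential Banach right $D$-module is of the form $x'd$, with $d\in D$ and $x'\in\overline{xD}$. Given $a_1,\dots,a_m\in D$, apply it first in $D^m$ to write $a_i=b_iy$, and then in $D$ to write $y=cd$ with $c\in\overline{yD}$. This shows that $D$ has the triple factorization property. We may take $D=A$. We may also take $D=R$, because approximate units for finitely many elements of $R$ can be chosen one coordinate at a time.

Now let $a_1,\dots,a_m\in J$. For $\theta<1$ close to $1$ and the scalar sequence $\zeta=(\theta^k)_k$, we have $a_i=\zeta^3a_i'$ with $a_i'\in R$. Take a triple factorization $a_i'=b_icd$ in $R$. Then $a_i=(\zeta b_i)(\zeta c)(\zeta d)$ is a triple factorization in $J$, since multiplication by $\zeta$ is injective. The lemma follows from Theorem \ref{thm:known} iv).
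\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
Replacing $A$ by its opposite and exchanging $s_i$ with $t_i$ if necessary, we may assume that the approximate identity is a right one. Fix $n$ and put $F=HH_n$. By \eqref{eq:add} and Lemma \ref{lem:sum},
\begin{equation}\label{eq:two}
F(\lambda)=2\id.
\end{equation}
Because the powers of $\lambda$ are uniformly bounded, $\Delta(a)=(\lambda^k(a))_{k\ge0}$ defines a homomorphism $\Delta:A\to R$. The scalar sequence $\omega=(2^{-k})_{k\ge0}$ is a central multiplier of $R$, and $\omega R\subset J$. Hence
\begin{gather*}
\vartheta:C(A)\to C(R:J),\\
\vartheta(a_0\otimes\dots\otimes a_q)=\omega\Delta(a_0)\otimes\Delta(a_1)\otimes\dots\otimes\Delta(a_q)
\end{gather*}
is a chain map. By Lemma \ref{lem:hunital} and Theorem \ref{thm:known} iii), it induces a homomorphism $\Theta:F(A)\to F(J)$.

Let $\epsilon:R\to A$ be evaluation at $0$, and let $\ell:R\to R$ be the shift $\ell(a)_k=a_{k+1}$. They are maps of pairs $(R,J)\to(A,A)$ and $(R,J)\to(R,J)$, and
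\[
C(\epsilon)\vartheta=\id,\qquad C(\ell)\vartheta=\tfrac12\vartheta\, C(\lambda).
\]
From the naturality of excision and \eqref{eq:two}, we get
\begin{equation}\label{eq:theta}
F(\epsilon)\Theta=\id,\qquad F(\ell)\Theta=\Theta.
\end{equation}
Let $j:A\to J$ be the inclusion in the coordinate $0$, and let $\kappa:J\to J$ be the shift $\kappa(a)=(0,a_0,a_1,\dots)$. The identity of $J$ is the sum of the orthogonal homomorphisms $j\epsilon$ and $\kappa\ell$. So \eqref{eq:add} and \eqref{eq:theta} give
\begin{equation}\label{eq:swindle}
\Theta=F(j)+F(\kappa)\Theta.
\end{equation}
Finally, take $(u_k,v_k)$ as in Lemma \ref{lem:growth} and define $\Sigma:J\to A$ by $\Sigma(a)=\sum_{k\ge0}u_{k+1}a_kv_{k+1}$. By Lemma \ref{lem:sum}, $F(\Sigma j)=\id$ and $F(\Sigma\kappa)=F(\Sigma)$. Applying $F(\Sigma)$ to \eqref{eq:swindle}, we find that $F(\Sigma)\Theta=\id+F(\Sigma)\Theta$. Thus the identity of $HH_n(A)$ is zero.
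\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:banach} ii)]
By Theorem \ref{thm:vanish} and Connes' $SBI$-sequence, $HC_*(A)=0$. So every $c_n$ is bijective, by part i).

Let $z=(z_1,\dots,z_m)$. The algebra $A[z]$ is $H$-unital, so its Hochschild homology is the kernel of $HH_*(A^+[z])\to HH_*(\Q[z])$. By the K\"unneth formula this kernel is $HH_*(A)\otimes HH_*(\Q[z])=0$. Hence $HC_*(A[z])=0$. Furthermore $A[z]$ is $\Ki$-regular, because $A$ is. By Theorem \ref{thm:known} i) and ii),
\[
K_*(A[z])=KH_*(A[z])=KH_*(A)=K_*(A).\qedhere
\]
\end{proof}

\begin{rem}\label{rem:matrix}
Let $A$ be unital. The corner inclusion $A\to M_kA$ induces isomorphisms in all the theories occurring in Theorem \ref{thm:banach}, and so does $A[z]\to M_kA[z]$ in $K$-theory. Hence the conclusions of that theorem hold for $A$ as soon as its hypotheses hold for some $M_kA$. In particular, part i) applies to every unital Banach algebra that fails to have invariant basis number.
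\end{rem}

\section{Traces and \texorpdfstring{$K_1$}{K1}}\label{sec:trace}

The next lemma is a well-known consequence of the work of de la Harpe and Skandalis.

\begin{lem}\label{lem:trace}
If a separable Banach algebra $A$ has a nonzero bounded trace $\tau$, then $c_1:K_1(A)\to\Kt_1(A)$ is not injective.
\end{lem}
\begin{proof}
Extend $\tau$ to $\tilde A=A\oplus\C$ by $\tau(1)=0$. By \cite{HS}, there is a homomorphism
\[
{\det}_\tau:\GL(\tilde A)_0\to\C/2\pi i\,\tau_*(K_0(\tilde A)),
\]
defined on the identity component, which sends $e^a$ to the class of $\tau(a)$. The elementary subgroup is perfect and is contained in $\GL(\tilde A)_0$, so $\det_\tau$ vanishes on it. Since $A$ is separable, $K_0(\tilde A)$ is countable. Hence there is $a\in A$ with $\det_\tau(e^a)\ne0$. The class of $e^a$ in $K_1(A)$ is then a nonzero element of the kernel of $c_1$.
\end{proof}

\begin{rem}\label{rem:dlr}
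Dales, Laustsen and Read \cite{DLR} constructed a unital, properly infinite Banach algebra with a nonzero bounded trace. Passing to a subalgebra, we may take it to be separable. By Lemma \ref{lem:trace}, its comparison map $c_1$ is not injective. Thus the cyclic homology terms in Theorem \ref{thm:banach} i) can be nonzero, and the theorem of \cite{CP} does not extend to all properly infinite Banach algebras.
\end{rem}

\section{\texorpdfstring{$L^p$}{Lp}-operator algebras of \'etale groupoids}\label{sec:grpd}

Let $G$ and $X\ne\emptyset$ be as in Theorem \ref{thm:grpd}. Write $\gd,\gr:G\to X$ for the domain and range maps, and $G_x=\gd^{-1}(x)$. The \emph{regular representation} of the convolution algebra $C_c(G)$ at $x\in X$ is
\begin{equation}\label{eq:reg}
\pi_x:C_c(G)\to\cL(\ell^p(G_x)),\qquad \pi_x(f)\delta_\eta=\sum_{\gd(\gamma)=\gr(\eta)}f(\gamma)\delta_{\gamma\eta}.
\end{equation}
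The algebra $\Fp(G)$ is the completion of $C_c(G)$ in the norm $\sup_x\|\pi_x(f)\|$. It is unital and separable. We norm matrices over it by letting them act between finite $\ell^p$-sums of copies of $\ell^p(G_x)$.

For $f\in C_c(G)$, define $\gd_*f,\gr_*f\in C(X)$ by summing $f$ over the fibers of $\gd$ and of $\gr$. A measure $\mu$ on $X$ is \emph{invariant} if $\int\gd_*f\,d\mu=\int\gr_*f\,d\mu$ for all $f\in C_c(G)$.

\begin{prop}\label{prop:grpd}
If $X$ carries no invariant probability measure, then $M_k\Fp(G)$ is uniformly properly infinite for some $k$.
\end{prop}

This is a statement in the style of Tarski's theorem; for related results on group actions see \cite{RS} and \cite{Ma}. We give a direct proof, which requires no assumption on the dimension of $X$ and provides the norm estimate that we need. It rests on two lemmas, in which we keep the hypothesis of the proposition.

\begin{lem}\label{lem:markov}
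There is a nonnegative $P\in C_c(G)$ such that $\gd_*P=1$ and $\gr_*P\le1/8$.
\end{lem}
\begin{proof}
The subspace $\{\gd_*f-\gr_*f:f\in C_c(G,\R)\}$ of $C(X,\R)$ meets the open cone of strictly positive functions. Otherwise the Hahn--Banach theorem would give a nonzero positive functional vanishing on it, that is, a nonzero finite invariant measure. So $\gd_*f-\gr_*f\ge\varepsilon>0$ for some $f$. Replacing $f$ by $\gamma\mapsto f^+(\gamma)+f^-(\gamma^{-1})$ does not change the left hand side, so we may assume that $f\ge0$. Neither does adding a function supported on $X$, so we may assume that $\gd_*f$ is a constant $M$. Then $P_0=f/M$ satisfies $\gd_*P_0=1$ and $\gr_*P_0\le1-\varepsilon/M$. Its $n$-th convolution power $P$ satisfies $\gd_*P=1$ and $\gr_*P\le(1-\varepsilon/M)^n$. Take $n$ large.
\end{proof}

\begin{lem}\label{lem:round}
There are $k\in\N$ and nonnegative functions $w_{j,l}\in C_c(G)$, for $0\le j<k$ and $1\le l\le 2k$, such that:
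\begin{itemize}
\item[i)] $\sum_j\gd_*w_{j,l}=1$ for every $l$;
\item[ii)] for each $j$ and each $y\in X$, there is at most one pair $(\gamma,l)$ with $\gr(\gamma)=y$ and $w_{j,l}(\gamma)>0$.
\end{itemize}
\end{lem}
\begin{proof}
Write the function of Lemma \ref{lem:markov} as $P=\sum_{i=1}^mP_i$, where $0\le P_i\in C_c(U_i)$ and each $U_i$ is an open bisection. Put $k=8m$, and define continuous functions on $X$ by
\[
a_i=2k\sum_{i'<i}\gd_*P_{i'},\qquad b_i=\sum_{i'<i}(4k\,\gr_*P_{i'}+4)\qquad(1\le i\le m+1).
\]
Then $a_1=b_1=0$, $a_{m+1}=2k$ and $b_{m+1}\le k/2+4m=k$. For $1\le l\le2k$, let $\ell_{i,l}(x)$ be the length of $[l-1,l]\cap[a_i(x),a_{i+1}(x)]$. It is continuous in $x$, and $\sum_i\ell_{i,l}=1$.

Let $h(z)=\max\{0,1-|z|\}$, so that $\sum_{j\in\Z}h(z-j)=1$ for all $z\in\R$. For $\gamma\in U_i$ with $\gd(\gamma)=x$ and $\gr(\gamma)=y$, and for $j\in\Z$, put
\[
z_{i,l}(\gamma)=b_i(y)+2(l-a_i(x)),\qquad w_{i,j,l}(\gamma)=\ell_{i,l}(x)\,h(z_{i,l}(\gamma)-j).
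\]
Since $U_i$ is a bisection,
\[
a_{i+1}(x)-a_i(x)=2kP_i(\gamma),\qquad b_{i+1}(y)-b_i(y)=4kP_i(\gamma)+4.
\]
In particular $w_{i,j,l}\le2kP_i$, so $w_{i,j,l}\in C_c(U_i)$.

Suppose that $w_{i,j,l}(\gamma)>0$. Then $0<l-a_i(x)<2kP_i(\gamma)+1$, and therefore $b_i(y)<z_{i,l}(\gamma)<b_{i+1}(y)-2$. Since $|z_{i,l}(\gamma)-j|<1$, we get
\[
b_i(y)-1<j<b_{i+1}(y)-1.
\]
Hence $0\le j<k$, and the pair $(j,y)$ determines $i$. It then determines $\gamma$, because $U_i$ is a bisection. It also determines $l$, because the numbers $z_{i,l}(\gamma)$ for different $l$ are at distance at least $2$. Thus the functions $w_{j,l}=\sum_iw_{i,j,l}$ satisfy ii). They satisfy i) because $\sum_j\gd_*w_{i,j,l}=\ell_{i,l}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:grpd}]
We define a $k\times2k$ matrix $s$ and a $2k\times k$ matrix $t$ over $C_c(G)$. If $p>1$, put
\[
s_{j,l}(\gamma)=w_{j,l}(\gamma)^{1/p},\qquad t_{l,j}(\gamma^{-1})=w_{j,l}(\gamma)^{1-1/p}.
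\]
If $p=1$, choose $\varepsilon>0$ so small that each $n_l=\sum_j\gd_*\big((w_{j,l}-\varepsilon)^+\big)$ is strictly positive on $X$, and put
\[
s_{j,l}(\gamma)=\frac{(w_{j,l}(\gamma)-\varepsilon)^+}{n_l(\gd(\gamma))},\qquad t_{l,j}(\gamma^{-1})=\min\{1,w_{j,l}(\gamma)/\varepsilon\}.
\]
Fix $x\in X$. For $\eta\in G_x$ and $1\le l\le2k$, let
\[
Y_{\eta,l}=\{(\gamma\eta,j):\gd(\gamma)=\gr(\eta),\ w_{j,l}(\gamma)>0\}\subset G_x\times\{0,\dots,k-1\}.
\]
These sets are pairwise disjoint, by Lemma \ref{lem:round} ii). By part i) of that lemma, the $(\eta,l)$-column of $\pi_x(s)$ is a unit vector supported in $Y_{\eta,l}$. The $(\eta,l)$-row of $\pi_x(t)$ is a functional of norm at most $1$, supported in $Y_{\eta,l}$, which takes the value $1$ on that vector. Hence $\pi_x(s)$ is an isometry, $\pi_x(t)$ is a contraction, and $\pi_x(ts)=1$.

As $x$ is arbitrary, $ts=1$ and $\|s\|,\|t\|\le1$. The $k\times k$ blocks $s_0,s_1$ of $s$ and $t_0,t_1$ of $t$ satisfy \eqref{eq:cohn} with $A=B=M_k\Fp(G)$. Finally $\lambda(a)=s\diag(a,a)t$, so $\|\lambda\|\le1$.
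\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grpd}]
It is clear that i) implies ii), and ii) implies iii) by Lemma \ref{lem:trace}. If $\mu$ is an invariant probability measure, then $\tau(f)=\int_Xf\,d\mu$ is a trace on $C_c(G)$ with $\tau(1)=1$. It is bounded, because $|f(x)|\le\|\pi_x(f)\|$ for $x\in X$. So iii) implies iv). Finally, iv) implies i) and $K$-regularity, by Proposition \ref{prop:grpd}, Theorem \ref{thm:banach} ii) and Remark \ref{rem:matrix}.
\end{proof}

\section{The algebraic \texorpdfstring{$K$}{K}-theory of \texorpdfstring{$\cO^p(Q)$}{Op(Q)}}\label{sec:graph}

Let $Q$ be a countable graph. We follow the conventions of \cite{CR}; thus $e^*e=r(e)$ in $L_Q$. The norm of $\cO^p(Q)$ is the supremum of the seminorms given by the spatial representations of $L_Q$. By \cite[\S7]{CR}, it is attained at a single nondegenerate spatial representation
\[
\rho:L_Q\to\cL(L^p(X)).
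\]
The finite sums of distinct vertices form a contractive approximate identity of $\cO^p(Q)$.

Let $\fX$ be the space of paths that are either infinite or end at a sink or an infinite emitter. For a finite path $\alpha$, let $Z_\alpha\subset\fX$ be the set of paths beginning with $\alpha$. Let $G$ be the graph groupoid; it has unit space $\fX$ and consists of the triples $(\alpha x,|\alpha|-|\beta|,\beta x)$. We identify $L_Q$ with the convolution algebra of locally constant, compactly supported functions on $G$ \cite[Example 3.2]{CS}; in particular $v=1_{Z_v}$. If $U\subset G$ is a compact open bisection, then $1_U$ is a finite sum of elements of the form
\[
\alpha\Big(v-\sum_{e\in S}ee^*\Big)\beta^*\qquad(r(\alpha)=r(\beta)=v,\ S\subset s^{-1}(v)\text{ finite}),
\]
with pairwise disjoint domains and pairwise disjoint ranges. Spatiality of $\rho$ therefore has the following consequences. For each compact open $V\subset\fX$, the operator $\rho(1_V)$ is the projection onto $L^p(X_V)$ for some measurable $X_V\subset X$, and disjoint sets $V$ give disjoint sets $X_V$, up to measure zero. Moreover $\rho(1_U)$ maps $L^p(X_{\gd(U)})$ isometrically onto $L^p(X_{\gr(U)})$, with inverse $\rho(1_{U^{-1}})$. Nondegeneracy means that $X$ is the disjoint union of the sets $X_{Z_v}$, $v\in Q^0$.

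\begin{prop}\label{prop:graph}
If $Q$ has no nonzero finite graph trace, then $\cO^p(Q)$ is uniformly properly infinite.
\end{prop}

For graph $C^*$-algebras, the relation between graph traces and stability was studied by Tomforde \cite{Tom}. Our proof uses the \emph{type semigroup} $T$ of $G$ (see \cite{BL}). This is the commutative monoid of compact open subsets of $\fX\times\N$, modulo equidecomposability by compact open bisections of $G$, under disjoint union. We write $[V]$ for the class of $V\times\{1\}$, and $x\le y$ if $x+x'=y$ for some $x'$. Thus $n[V]\le[V']$ means that there are $n$ compact open bisections with domain $V$ whose ranges are disjoint subsets of $V'$.

\begin{lem}\label{lem:type}
\leavevmode
\begin{itemize}
\item[i)] $[V]\mapsto[1_V]$ is an isomorphism from $T$ onto the monoid $\cV(L_Q)$ of equivalence classes of idempotent matrices.
\item[ii)] If $x,y\in T$ and $x\not\le y$, there is a monoid homomorphism $f:T\to[0,\infty]$ with $f(y)\le1\le f(x)$.
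\item[iii)] For every graph trace $g$ there is a homomorphism $f:T\to[0,\infty)$ with $f[Z_v]=g(v)$ for all $v\in Q^0$.
\end{itemize}
\end{lem}
\begin{proof}
By \cite[Theorem 4.3]{AG}, $\cV(L_Q)$ has the following presentation. The generators are the classes of the vertices $v$, and those of the idempotents $q_{v,S}=v-\sum_{e\in S}ee^*$ for $v$ an infinite emitter and $\emptyset\ne S\subset s^{-1}(v)$ finite. The relations are
\begin{gather*}
[v]=\sum_{s(e)=v}[r(e)]\qquad(v\text{ neither a sink nor an infinite emitter}),\\
[v]=[q_{v,S}]+\sum_{e\in S}[r(e)],\qquad [q_{v,S}]=[q_{v,S'}]+\sum_{e\in S'\setminus S}[r(e)]\quad(S\subset S').
\end{gather*}
The elements $[Z_v]$ and $[Z_v\setminus\bigcup_{e\in S}Z_e]$ generate $T$ and satisfy these relations. So we get a surjection $\cV(L_Q)\to T$, of which the map in i) is a left inverse. This proves i). Part iii) follows on sending $[v]$ to $g(v)$ and $[q_{v,S}]$ to $g(v)-\sum_{e\in S}g(r(e))$.

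The monoid $\cV(L_Q)$ is unperforated, that is, $kx\le ky$ with $k\in\N$ implies $x\le y$. For row-finite graphs this is \cite[Proposition 6.4]{AMP}. The general case follows because $L_Q$ is Morita equivalent to the Leavitt path algebra of its desingularization \cite[Theorem 5.2]{AA}. Thus under the hypothesis of ii), there is no $k$ with $(k+1)x\le ky$. By \cite[Proposition 2.1]{OPR}, this means that either there is a homomorphism $f:T\to[0,\infty]$ with $f(y)=1\le f(x)$, or $x\not\le my$ for all $m\in\N$. In the latter case, let $f$ be $0$ on the elements that lie below a multiple of $y$, and $\infty$ on all others.
\end{proof}

For a homomorphism $f:T\to[0,\infty]$ and an open set $Y\subset\fX$, put
\[
f(Y)=\sup\{f[V]:V\subset Y\text{ compact open}\}.
\]
Call $Y$ \emph{large} if $f(Y)=\infty$ for every nonzero such $f$.

\begin{lem}\label{lem:large}
Let $Y\subset\fX$ be a large open set and $V\subset\fX$ a compact open set. There is a compact open bisection $U$ such that $\gd(U)=V$, $\gr(U)\subset Y$, and $Y\setminus\gr(U)$ is large.
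\end{lem}
\begin{proof}
Write $Y$ as the union of an increasing sequence of compact open sets $Y_n$. We claim that $2[V]\le[Y_n]$ for some $n$. Otherwise, Lemma \ref{lem:type} ii) gives homomorphisms $f_n$ with $f_n[Y_n]\le1\le2f_n[V]$. A cluster point $f$ of $(f_n)$ in the compact space $[0,\infty]^T$ is a homomorphism with $f(Y)\le1$ and $f[V]\ge1/2$. This contradicts the largeness of $Y$.

Hence there are compact open bisections $U$ and $U'$ with domain $V$ and disjoint ranges in $Y$. The set $Y'=Y\setminus\gr(U)$ is open and contains $\gr(U')$. So $f(Y)\le f(Y')+f[V]\le2f(Y')$ for every $f$, and $Y'$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
First we observe that $\fX$ is large. Indeed, if $f(\fX)<\infty$, then $g(v)=f[Z_v]$ is a finite graph trace. So $g=0$, and then $f=0$, because every compact open set lies in a finite union of sets $Z_v$.

Enumerate $Q^0\times\{0,1\}$ and apply Lemma \ref{lem:large} repeatedly, starting from $Y=\fX$. We obtain compact open bisections $U_{v,i}$, for $v\in Q^0$ and $i\in\{0,1\}$, with $\gd(U_{v,i})=Z_v$ and pairwise disjoint ranges. Identify $A=\cO^p(Q)$ with the closure of $\rho(L_Q)$ in $B=\cL(L^p(X))$, and put
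\[
s_i=\sum_{v\in Q^0}\rho(1_{U_{v,i}}),\qquad t_i=\sum_{v\in Q^0}\rho(1_{U_{v,i}^{-1}}).
\]
The sets $X_{Z_v}$ partition $X$, and the sets $X_{\gr(U_{v,i})}$ are pairwise disjoint. Hence these series converge strongly, and $t_is_j=\delta_{i,j}$. Moreover the row
\[
s=(s_0\ \ s_1):L^p(X)\oplus_pL^p(X)\to L^p(X)
\]
is an isometry, and the column $t$ with entries $t_0,t_1$ is a contraction.

For each vertex $v$, both $s_i\rho(v)=\rho(1_{U_{v,i}})$ and $\rho(v)t_i=\rho(1_{U_{v,i}^{-1}})$ belong to $A$. Since the finite sums of vertices form an approximate identity, $s_iA\subset A$ and $At_i\subset A$. Thus \eqref{eq:cohn} holds. Finally $\lambda(a)=s\diag(a,a)t$, so $\|\lambda\|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Condition iv) implies i) and $K$-regularity, by Proposition \ref{prop:graph} and Theorem \ref{thm:banach} ii). It is clear that i) implies ii). Since $\cO^p(Q)$ is separable, ii) implies iii) by Lemma \ref{lem:trace}.

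To see that iii) implies iv), let $g$ be a nonzero finite graph trace, and take $f$ as in Lemma \ref{lem:type} iii). Then $\mu(V)=f[V]$ is a finitely additive measure on the compact open subsets of $\fX$, bounded by $\sum_vg(v)$. The restriction of $a\in L_Q$ to $\fX$ is locally constant and compactly supported, so we may put $\tau(a)=\int_\fX a\,d\mu$. If $U$ and $U'$ are compact open bisections and $W=U\cap{U'}^{-1}$, then
\[
\tau(1_U1_{U'})=\mu(\gr(W))=\mu(\gd(W))=\tau(1_{U'}1_U).
\]
So $\tau$ is a trace, and it is nonzero because $\tau(v)=g(v)$. The regular representations \eqref{eq:reg} of $L_Q$ are spatial, since the generators act by partial bijections of the countable sets $G_x$. Hence $|a(x)|\le\|\pi_x(a)\|\le\|a\|$ for all $x\in\fX$, and $\tau$ extends to a bounded trace on $\cO^p(Q)$.

Finally, assume that $L_Q$ is purely infinite simple. Then each of its nonzero idempotents is properly infinite \cite[Proposition 1.5]{AGP}, so $2[v]\le[v]$ in $\cV(L_Q)$ for every vertex $v$. By Lemma \ref{lem:type} i) and iii), every graph trace satisfies $2g(v)\le g(v)$, and is therefore zero. Thus iv) holds.
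\end{proof}

\end{document}
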